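\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Note on Realizing Triangulations of Surfaces\\ with Few Faces Removed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every triangulation of a closed surface of Euler genus $g$,
however many vertices it has, can be realized with flat faces in $\R^3$
once $O(g)$ of its faces are removed.
The order of this bound is best possible for both orientable and
nonorientable surfaces.
We also show that every triangulation of the Klein bottle can be realized
in $\R^4$ with no face removed.
\end{abstract}

\section{Introduction}
\label{intro}

A {\em triangulation\/} of a closed surface $S$ is a simplicial complex
homeomorphic to $S$. The {\em Euler genus\/} of $S$ is $g=2-\chi(S)$.
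We write $S_h$ for the orientable surface with $h$ handles and $N_g$ for the
nonorientable surface with $g$ crosscaps.
A triangulation is {\em irreducible\/} if no edge contraction turns it into
a smaller triangulation of the same surface.

A {\em realization\/} of a complex in $\R^d$ is an embedding which is
affine on every simplex. To {\em remove\/} a face is to delete its interior;
its edges and vertices stay. Let $r(S)$ be the least number such that every
triangulation of $S$ becomes realizable in $\R^3$ after the removal of at most
$r(S)$ suitably chosen faces. If there is no such number, put $r(S)=\infty$.

Steinitz's theorem~\cite{SR} gives $r(S_0)=0$.
Gr\"unbaum~\cite{Gr} asked whether the same holds for all orientable surfaces.
Archdeacon, Bonnington, and Ellis-Monaghan~\cite{ABE} proved it for the torus.
It fails for $h\ge6$ by work of Bokowski and Guedes de Oliveira~\cite{BG}, and
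for $h=5$ by work of Schewe~\cite{Sc}.
A closed nonorientable surface does not embed in $\R^3$, and Brehm~\cite{Br}
found a triangulated M\"obius strip with no realization there.
Bonnington and Nakamoto~\cite{BN} nevertheless proved that $r(N_1)=1$.

As far as we know, $r(S)$ was not known to be finite for any surface other
than these three: the sphere, the torus, and the projective plane.
Cutting the surface open along rows of faces gives no bound, since such rows
may have to be arbitrarily long.
We determine the order of $r(S)$ for all surfaces.

\begin{thm}
\label{upper}
Every triangulation of a closed surface of Euler genus $g$ has a set of at
most $70000\,g$ faces whose removal leaves a complex realizable in $\R^3$.
\end{thm}

\begin{thm}
\label{lower}
We have $r(N_g)\ge g$ and $r(S_h)\ge\lfloor h/5\rfloor$.
\end{thm}

The corresponding question in $\R^4$ goes back to Duke~\cite{Du}.
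Brehm and Schild~\cite{BS} showed that every triangulation of the torus or the
projective plane is a subcomplex of the boundary of a simplicial
$5$-polytope, and so is realizable in $\R^4$. We add the Klein bottle, using a
consequence of the list of its irreducible triangulations~\cite{LN,Su}.

\begin{thm}
\label{klein}
Every triangulation of the Klein bottle is a subcomplex of the boundary of a
simplicial $5$-polytope. In particular it is realizable in $\R^4$.
\end{thm}

The proof of Theorem~\ref{upper} uses two known results. The first improves
the linear bound of Nakamoto and Ota~\cite{NO}. The second is a form of
Tutte's theorem on barycentric drawings.

\begin{lem}[Joret and Wood~\cite{JW}]
\label{JW}
An irreducible triangulation of a surface of Euler genus $g\ge1$ has at most
$13g-4$ vertices.
\end{lem}

\begin{lem}[Floater~\cite{Fl}]
\label{fill}
Let the boundary cycle of a triangulated disc be realized as the boundary of a
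convex polygon, so that no interior edge has both ends on one side of the
polygon. Then this extends to a realization of the disc onto the polygon.
\end{lem}

Our plan is to draw $O(g)$ paths of the triangulation as very short segments.
Apart from $O(g)$ faces, everything else will lie either in one plane or in a
needle-shaped tetrahedron spanned by two of the segments, and needles in
general position miss each other. The idea of filling a disc inside the
convex hull of its boundary by means of a plane projection is taken
from~\cite{ABE}.

A {\em rod\/} of a triangulation $T$ is an induced path, possibly a single
vertex. A {\em ribbon\/} joining two disjoint rods $\rho$ and $\sigma$ is
either an edge between them, or a subcomplex which is a disc bounded by a
subpath of $\rho$, a subpath of $\sigma$, and two edges between $\rho$ and
$\sigma$. The two subpaths, or the two ends of the edge, are the {\em feet\/}
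of the ribbon.

\begin{lem}
\label{dec}
Let $T$ be a triangulation of a surface of Euler genus $g\ge1$.
There are pairwise disjoint rods, each called {\em upper\/} or {\em lower},
a set of ribbons joining them, a subcomplex $L$, and a set $F$ of at most
$70000\,g$ faces with the following properties.
\begin{itemize}
\item[(a)] Removing $F$ from $T$ leaves the union of the rods, the ribbons,
and $L$. The complex $L$ contains the lower rods and misses the upper rods.
\item[(b)] Every ribbon has a foot on an upper rod, and no two ribbons join
the same pair of rods. A ribbon meets the rods, the other ribbons, and $L$
only in its feet.
\item[(c)] The lower rods can be numbered $\lambda_1,\lambda_2,\dots$ so that,
for every $0<t<1$, $L$ has a realization in the plane in which each
$\lambda_i$ lies on the chord of the parabola $y=x^2$ over $[i,i+t]$.
\item[(d)] The vertices of each face of $F$ lie on three different rods, at
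least one of them upper.
\end{itemize}
\end{lem}

In Section~\ref{examples} we prove Theorem~\ref{lower}.
Lemma~\ref{dec} is proved in Sections~\ref{up} and~\ref{low}, and
Theorem~\ref{upper} is deduced from it in Section~\ref{real}.
Section~\ref{kb} treats the Klein bottle.

\section{Triangulations Requiring Many Removals}
\label{examples}

Cap the boundary of Brehm's M\"obius strip with a cone. This gives a
triangulation of $N_1$ with at least three faces outside the strip.
Form the connected sum of $g$ copies, always gluing along faces outside the
strips. The result triangulates $N_g$ and contains $g$ nonrealizable
subcomplexes, no two of which share a face. Each of them must lose a face, so
$r(N_g)\ge g$.

Schewe~\cite{Sc} found a triangulation of $S_5$ which is still not realizable
in $\R^3$ after a certain face is removed. Subdivide that face into three.
Along the new faces form the connected sum of $\lfloor h/5\rfloor$ copies, and
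add tori to reach $S_h$. The same argument completes the proof of
Theorem~\ref{lower}.

\section{Construction of the Upper Rods}
\label{up}

We twice use the {\em incidence tree\/} of a connected graph. Its nodes are
the vertices and the blocks of the graph, and each block is adjacent to the
vertices it contains.

Contract edges of $T$ until an irreducible triangulation $T_0$ is reached.
By Lemma~\ref{JW} and Euler's formula, $T_0$ has at most $42g$ edges.
The contractions define a simplicial map from $T$ onto $T_0$. The
{\em fibre\/} of a vertex $v$ of $T_0$ is the subcomplex induced by the
vertices mapped to $v$. Undoing the contractions one at a time shows the
following.
\begin{itemize}
\item Every fibre is connected and simply connected.
\item Exactly one face of $T$ is mapped onto each face of $T_0$. We call these
faces {\em marked}.
\item The faces mapped onto an edge $uv$ form a strip, possibly empty, which
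leads from one of the two marked faces at $uv$ to the other.
\end{itemize}

Let $v$ have degree $d$ in $T_0$. At most $d$ vertices of its fibre lie on
marked faces; call them {\em corners}. Let $H_v$ be a minimal connected induced
subgraph of the fibre which contains the corners. Every vertex of $H_v$ other
than a corner is a cut vertex, so the incidence tree of $H_v$ has at most $d$
leaves. The degrees of its nodes of degree at least $3$ therefore sum to at
most $3d$. It follows that at most $3d$ vertices of $H_v$ lie on a cycle of
$H_v$ or have degree at least $3$ in $H_v$.

Make each of these vertices, and each corner, an upper rod by itself.
This gives at most $4d$ rods. The other vertices of $H_v$ have degree $2$ and
lie on no cycle. They induce disjoint paths, which we also make upper rods.
These paths join the one-vertex rods without forming a cycle, so there are
fewer than $4d$ of them. Two rods of the same $H_v$ are joined by at most one
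edge. Summing over $v$, the number $m$ of upper rods satisfies
\begin{equation}
\label{m}
m\le 8\cdot 2\cdot 42g=672g .
\end{equation}

Choose a spanning tree $\tau_v$ of each $H_v$. It contains the rods of $H_v$,
and all its leaves are corners. Let $H$ be the union of these trees and the
boundaries of the marked faces. By the three facts above, contracting the trees
turns $H$ into the graph of $T_0$ with some edges doubled, each doubled edge
bounding a face which is a disc. Hence, besides the marked faces, $H$ has at
most one face $R_{uv}$ for each edge $uv$ of $T_0$, and no others.
The face $R_{uv}$ is a disc bounded by a path of $\tau_u$, a path of $\tau_v$,
and two edges. A rod which meets this boundary does so in a subpath.

We give each adjacent pair $\rho,\sigma$ of upper rods one ribbon. If a single
edge joins them, the ribbon is that edge. Otherwise they lie in different
graphs $H_u$ and $H_v$, and all the edges between them lie in the closed disc
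$R_{uv}$. These edges run without crossing between two disjoint subpaths of its
boundary. The ribbon is the disc between the first and the last of them.

Let $G$ be the subgraph of $T$ induced by the vertices of the upper rods. Its
faces are the marked faces and the discs into which the $R_{uv}$ are cut by
their chords. Since rods are induced, a rod which meets the boundary of a face
$D$ of $G$ does so in a subpath, and the number $k(D)$ of such rods is at
least~$2$. The faces with $k(D)=2$ are exactly those which lie in ribbons.
Call the other faces {\em wide}. Contracting every rod to a vertex and applying
Euler's formula gives $\sum_D(k(D)-2)=2(m+g-2)$. Therefore
\begin{equation}
\label{wide}
\sum_{D\ \mathrm{wide}}k(D)\le 6(m+g).
\end{equation}

No wide face contains a chord of its boundary. So a wide face with no interior
vertex is a single face of $T$, and we put it in $F$.

\section{Construction of the Lower Rods}
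\label{low}

Let $D$ be a wide face with an interior vertex, and let $k=k(D)$. Its boundary
$\Gamma$ consists of subpaths $\Gamma_1,\dots,\Gamma_k$ of different upper
rods and $k$ edges between them. Let $Q$ be the subcomplex induced by the
interior vertices of $D$, and call an edge from $\Gamma$ to $Q$ a {\em spoke}.

As $\Gamma$ has no chord in $D$, every face of $T$ in $D$ but not in $Q$
contains exactly two spokes. Going once around $\Gamma$ we meet all these faces
in a cyclic sequence, the {\em collar}. The midpoints of the spokes thus lie on
one closed curve, which bounds a regular neighbourhood of $Q$.
Hence $Q$ is connected and simply connected, and each of its blocks is an edge
or a triangulated disc. The inner ends of the spokes trace the outer boundary
walk of $Q$.

The $k$ collar faces which contain an edge between two of the $\Gamma_i$ are
called {\em gaps}. Their vertices in $Q$ are called {\em terminals}.

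\medskip\noindent{\em Step 1. The removed faces.}
Let $Y$ be the smallest subtree of the incidence tree of $Q$ which contains the
terminals. The vertices of $Q$ belonging to $Y$ are {\em joints}.
A node of $Y$ is {\em major\/} if it is a terminal or has degree at least $3$
in $Y$; the other nodes have degree $2$. A block in $Y$ is {\em special\/} if it
is major or contains a major joint. A {\em tie\/} is a boundary edge of a
special block with an end at a joint. Here a block which is an edge counts as
its own boundary edge.

Put in $F$ the gaps and all collar faces which contain a tie.
There are at most $2k$ major nodes, and suppressing the other nodes shows that
their degrees sum to at most $4k$. The degrees in $Y$ of the special blocks
therefore sum to at most $8k$. Each incidence between a special block and a
joint accounts for at most two collar faces. So at most $17k$ faces are removed
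from $D$. By (\ref{m}) and~(\ref{wide}), over all wide faces,
\[
|F|\le 17\cdot 6\cdot 673g<70000\,g .
\]

\medskip\noindent{\em Step 2. The rods.}
Delete the special blocks from $Y$. Each remaining component is either a major
joint, or a path of nodes which are not major, beginning and ending at a joint.
Call such a path a {\em chain}; it may consist of one joint.
If a special block is a disc, deleting its joints, of which there are at least
two, breaks its boundary cycle into paths. Call these paths {\em arcs}.
The lower rods in $D$ are the following:
\begin{itemize}
\item each major joint;
\item for each chain, a shortest path through its blocks between its end
joints;
\item for each arc, a shortest path between its ends in the subgraph induced by
its vertices.
\end{itemize}
These paths are disjoint and induced. Every tie joins ends of two different
lower rods, so (d) holds.

Let $\Lambda$ be the union of these rods and the ties. It is a connected graph
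in which every block is an edge or a cycle. There is one cycle for each special
block which is a disc, and it bounds a disc inside that block, which we call a
{\em plate}. Let $L_D$ be the union of $\Lambda$ and the plates.

\medskip\noindent{\em Step 3. The ribbons.}
The removed faces cut the collar into {\em runs}. Each run begins and ends with
a spoke, and it is a single spoke when two removed faces are consecutive.
A run contains no gap, so the outer ends of its spokes lie on one $\Gamma_i$.
Their inner ends trace a walk which uses no tie. Apart from detours around
blocks outside $Y$, this walk stays at a major joint, or goes along one side of
a chain, or goes along an arc. In each case it joins the two ends of a lower
rod $\lambda$; these coincide if $\lambda$ is a single vertex.

Replacing each such walk by its rod turns the outer boundary walk of $Q$ into
that of $\Lambda$. Consequently the first and last spokes of the runs cut the
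region between $\Gamma$ and $L_D$ into the removed faces and one piece for each
run. This piece is a single spoke, or a disc bounded by $\lambda$, two spokes,
and a subpath of $\Gamma_i$. We take it as a ribbon.

We check that no two of these ribbons join the same pair of rods. The rod of an
arc has only one run. Let $\lambda$ be a rod of one of the other two kinds.
The face which follows a run along $\lambda$ is a gap or contains a tie leading
into a special block. In the second case the boundary walk returns to $\lambda$
only after it has gone around the whole branch of $Q$ containing that block.
This branch contains a leaf of $Y$, which is a terminal, so the collar passes
a gap on the way. Thus two runs along $\lambda$ are separated by a gap in both
directions, and they reach different paths $\Gamma_i$.

\medskip\noindent{\em Step 4. The plane drawing.}
Start at a terminal and order the vertices of $\Lambda$ by their first
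appearance on its outer boundary walk. The vertices of each rod are consecutive
in this order, and each cycle appears in its cyclic order. No two blocks of
$\Lambda$ interlace. Number the rods in this order, and put the ends of
$\lambda_i$ on the parabola at $x=i$ and $x=i+t$. If $\lambda_i$ is a single
vertex, put it at $x=i$. Place the other vertices of $\lambda_i$ in order on
the chord between its ends.

Now the cycles of $\Lambda$ bound convex polygons inscribed in the parabola.
These polygons and the remaining edges meet only at common vertices.
Each side of a polygon is a rod or a single edge, so no interior edge of a
plate has both ends on one side. Lemma~\ref{fill} extends the drawing to the
plates.

\medskip
Let $L$ be the union of the complexes $L_D$, drawn on disjoint stretches of the
parabola. This gives (c). Properties (a) and (b) follow from Step~3 and
Section~\ref{up}. Lemma~\ref{dec} is proved.

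\section{Construction of the Realization}
\label{real}

We now prove Theorem~\ref{upper}. By Steinitz's theorem we may assume $g\ge1$,
and we apply Lemma~\ref{dec}.

Assign to each rod $\rho$ a point $p_\rho$ and a line $\ell_\rho$ through it.
For $\lambda_i$ take the point $(i,i^2,0)$ and the tangent there to the
parabola in the plane $z=0$. For the upper rods take points in the half-space
$z>0$, and lines through them, in general position. Since every ribbon has a
foot on an upper rod, this gives the following.
\begin{itemize}
\item No three of the points are collinear.
\item If a ribbon joins $\rho$ and $\sigma$, then $\ell_\rho$ and $\ell_\sigma$
are skew.
\item If two ribbons join four different rods, the four points are not
coplanar.
\item If ribbons join $\rho$ to $\sigma$ and to $\sigma'\neq\sigma$, no plane
contains $\ell_\rho$, $p_\sigma$, and $p_{\sigma'}$.
\end{itemize}

For small $t>0$, draw $L$ in the plane $z=0$ as in (c). Draw each upper rod
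$\rho$ on $\ell_\rho$, with its vertices in order and within distance $t$ of
$p_\rho$. Each rod $\rho$ then lies on a line $\ell_\rho(t)$. As $t\to0$ the
rod shrinks to $p_\rho$ and this line tends to $\ell_\rho$.

For a ribbon joining $\rho$ and $\sigma$, let $C_{\rho\sigma}$ be the convex
hull of the two rods. It tends to the segment $p_\rho p_\sigma$. So for small
$t$ it misses all the other rods, and it misses the hull of every ribbon which
involves neither $\rho$ nor $\sigma$.

Suppose that another ribbon joins $\rho$ and $\sigma'$. By (b) we have
$\sigma'\ne\sigma$. Project along $\ell_\rho(t)$. The rod $\rho$ becomes a
point, and $\sigma$ and $\sigma'$ become small sets lying in two independent
directions from it. Hence $C_{\rho\sigma}\cap C_{\rho\sigma'}=\rho$.
Finally, $C_{\rho\sigma}$ meets the plane $z=0$ only in a lower rod among
$\rho$ and $\sigma$, if there is one.

It remains to realize each ribbon inside its hull. A single edge is drawn as a
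segment. Otherwise let the feet run from $a$ to $a'$ and from $b$ to $b'$,
where $ab$ and $a'b'$ are the other two boundary edges. If $a\ne a'$ and
$b\ne b'$, these four points are affinely independent, since the two lines are
skew. There is then an affine map $\pi\colon\R^3\to\R^2$ sending $a,a',b',b$ to
consecutive corners of a square. If one foot is a single vertex, choose $\pi$
to send the three points to the corners of a triangle.

Rods are induced, so no interior edge of the ribbon has both ends on one side
of this polygon. By Lemma~\ref{fill} the drawing of the boundary under $\pi$
extends to a realization of the ribbon onto the polygon. Lift each interior
vertex to a point of the convex hull of $a,a',b,b'$ which $\pi$ maps to its
position, and extend affinely over the faces. The resulting map is injective,
because its composition with $\pi$ is. Its image lies in $C_{\rho\sigma}$, and
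only the feet are mapped to points of $\rho$ or $\sigma$.

Thus every ribbon is embedded, and its image meets the images of the rods, the
other ribbons, and $L$ only in its feet. By (a) and (b) we have a realization
of $T$ with the faces of $F$ removed. Theorem~\ref{upper} is proved.

\section{The Klein Bottle in Four Dimensions}
\label{kb}

A cycle on the Klein bottle is a {\em meridian\/} if it cuts the surface into
an annulus, and an {\em equator\/} if it cuts it into two M\"obius strips.
By Theorem~12 of Lawrencenko and Negami~\cite{LN}, every triangulation $T$ of
the Klein bottle has two disjoint meridians or an equator of length~$3$.
Their proof rests on the list of irreducible triangulations. Sulanke~\cite{Su}
corrected that list and confirmed that the theorem survives.

Suppose first that $T$ has a meridian $M'$ disjoint from another meridian.
Let $M$ be a shortest meridian disjoint from $M'$. A chord of $M$ would lie in
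the annulus obtained by cutting along $M'$. One of the two cycles formed by
this chord and $M$ would be essential in the annulus, and so would be a shorter
meridian. Hence $M$ is induced. Also $M$ does not bound a face.

Cut $T$ along $M$ and cap both boundary cycles with cones. This gives a
triangulated sphere containing $T-M$, the subcomplex induced by the vertices
outside $M$. By Steinitz's theorem the sphere is the boundary of a simplicial
$3$-polytope $P$. Represent $M$ as the boundary of a convex polygon $P'$, and
let both $P$ and $P'$ contain the origin in their interiors. The convex hull of
$P\times\{0\}$ and $\{0\}\times P'$ is a simplicial $5$-polytope whose boundary
is the join of $\partial P$ and $M$. Every face of $T$ is spanned by a simplex
of $T-M$ and a possibly empty simplex of $M$. So $T$ lies in this join.

Suppose next that $T$ has an equator of length $3$. Then $T$ is the connected
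sum, along a face $f$, of two triangulations $T_1$ and $T_2$ of the projective
plane. By~\cite{BS} each $T_i$ lies in the boundary of a simplicial
$5$-polytope. After stacking twice on facets containing $f$, we may assume that
this polytope has a facet which contains $f$ and no other vertex of $T_i$.
Glue the two polytopes along these facets, matching the two copies of $f$.
After a projective transformation the union is a simplicial
$5$-polytope~\cite[Section~3.2]{RG}, and its boundary contains $T$.

In both cases a Schlegel diagram realizes $T$ in $\R^4$.
This proves Theorem~\ref{klein}.

\section{Remarks}
\label{remarks}

Firstly, the construction also gives a bound for closed surfaces in $\R^4$:
{\em every triangulation of a surface of Euler genus $g$ has a general position
map to $\R^4$, affine on each face, with $O(g^2)$ double points.}

To see this, carry out Section~\ref{real} in $\R^4$. Keep $L$ in the $xy$-plane,
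and choose the points and lines of the upper rods in general position in
$\R^4$, again with the points in $z>0$. Draw the faces of $F$ as flat triangles.
By (d), such a triangle meets the $xy$-plane in at most a vertex or an edge.
Compare it with the hull of a ribbon.
\begin{itemize}
\item If they involve no common rod, their five points are affinely
independent, so they are disjoint for small $t$.
\item If they share one rod, its line and the three other points span $\R^4$.
Projection along the line shows that they meet only on that rod.
\item If they share two rods, the third vertex of the triangle lies outside the
$3$-space spanned by the two lines. So the triangle meets the hull only in its
own edge.
\end{itemize}
Thus restoring any one face of $F$ keeps the map injective. After a small
perturbation, double points occur only between two faces of $F$, and each pair
gives at most one.

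Secondly, we have made no attempt to reduce the constant in
Theorem~\ref{upper}. The genus enters only through Euler's formula and the size
of an irreducible triangulation, so any improvement of Lemma~\ref{JW} carries
over.

Thirdly, Theorems~\ref{upper} and~\ref{lower} give the order of $r(S)$ but not
its value. We do not know whether $r(N_g)=g$, even for the Klein bottle. Nor do
we settle the conjecture of Hougardy, Lutz, and Zelke~\cite{HLZ} that
$r(S_h)=0$ for $h=2,3,4$.

\end{document}
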